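# How Simply Can the Low-SNR Rate of Phase-Shift Keying over Rayleigh Fading Channels Be Derived?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Laneman determined the low signal-to-noise ratio (SNR) information rate of phase-shift keying (PSK) over temporally correlated Rayleigh fading without channel state information (CSI), in both discrete and continuous time. This paper gives short, self-contained proofs of their two theorems. A two-sided inequality reduces the rate to the variance of the fading estimate. The discrete-time theorem then follows from the normal equations of linear prediction. The continuous-time theorem follows from running the optimal predictor at a mismatched SNR. The proofs need no second-order expansion of mutual information, spectral factorization, or Toeplitz limit theorem.

## I. Introduction

On a Rayleigh fading channel without CSI, the phase of a symbol carries information only because the fading is correlated in time. A receiver can exploit this correlation by treating decoded symbols as pilots. Zhang and Laneman [1] found the rate $R$ of this recursive training scheme with PSK inputs at low SNR.

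This paper reproves their two central results. First, for discrete-time fading with square-integrable spectral density $S_{\rm d}$,

$$R=\frac12\left[\frac1{2\pi}\int_{-\pi}^{\pi}S_{\rm d}^2\,d\Omega-1\right]\rho^2+o(\rho^2)$$

as the SNR $\rho\to0$. Second, for continuous-time fading with spectral density $S_{\rm c}$ and envelope power $P$,

$$\frac RT\to P-\frac1{2\pi}\int_{-\infty}^{\infty}\log(1+PS_{\rm c})\,d\omega$$

as the symbol duration $T\to0$.

The proofs in [1] import three results: the Kolmogorov–Szegő prediction formula [2, Chap. XII], a second-order expansion of mutual information [3, Theorem 3], and a limit theorem for sampled spectra [4, Claims 8.1 and 8.2]. We assume none of them. The mutual information expansion turns out to be unnecessary for both theorems, and the prediction formula is unnecessary for the first. What the second theorem requires is proved in three short steps. Beyond basic information theory, we use linear estimation, elementary Fourier series, and the convergence theorems for integrals.

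Section II sets up the channel and relates the rate to the prediction error. Sections III and IV prove the discrete-time and continuous-time theorems, and compare each proof with earlier ones. Section V concludes. Bold letters denote random variables, $\mathcal E$ denotes expectation, and logarithms are natural. We write $\langle F\rangle=(1/2\pi)\int_{-\pi}^{\pi}F(\Omega)\,d\Omega$ and $\operatorname{sinc}x=(\sin x)/x$.

## II. Channel Model, Induced Channel, and Effective SNR

Following [1], consider the channel

$$\mathbf x(t)=\mathbf h_{\rm c}(t)\,\mathbf s(t)+\mathbf z(t).\tag{1}$$

The noise is circular complex white Gaussian with unit spectral density. The fading is an independent, stationary, zero-mean circular complex Gaussian process with unit variance and spectral density $S_{\rm c}(\omega)$. The input is $\mathbf s(t)=\sqrt P\,\mathbf s[k]$ for $kT\le t<(k+1)T$. The symbols $\mathbf s[k]$ are independent and identically distributed (i.i.d.), independent of the fading and noise, and have a fixed zero-mean distribution on the unit circle. Nonzero means are treated in the remark at the end of this section.

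The matched filter output $\mathbf x[k]=T^{-1/2}\int_{kT}^{(k+1)T}\mathbf x(t)\,dt$ satisfies

$$\mathbf x[k]=\sqrt\rho\,\mathbf h_{\rm d}[k]\,\mathbf s[k]+\mathbf z[k],\qquad \sqrt\rho\,\mathbf h_{\rm d}[k]=\sqrt{P/T}\int_{kT}^{(k+1)T}\mathbf h_{\rm c}(t)\,dt.\tag{2}$$

Here the $\mathbf z[k]$ are i.i.d. $\mathcal{CN}(0,1)$, and $\rho$ is chosen to give $\mathbf h_{\rm d}$ unit variance. Let $r_k=\mathcal E\{\mathbf h_{\rm d}[k]\mathbf h_{\rm d}^*[0]\}$. The spectral representation of $\mathbf h_{\rm c}$ gives

$$\rho\,r_k=\frac T{2\pi}\int_{-\infty}^{\infty}f_T(\omega)e^{j\omega kT}d\omega,\qquad f_T(\omega)=P\,S_{\rm c}(\omega)\operatorname{sinc}^2(\omega T/2).\tag{3}$$

Substituting $\Omega=\omega T$ and cutting the line into intervals of length $2\pi$, we see that $\mathbf h_{\rm d}$ has a spectral density $S_{\rm d}$, with $\langle S_{\rm d}\rangle=1$ and

$$\rho\,S_{\rm d}(\Omega)=\sum_{m=-\infty}^{\infty}f_T\!\left(\frac{\Omega+2\pi m}{T}\right).\tag{4}$$

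Recursive training uses the symbols $0,\dots,l-1$ as pilots for symbol $l$. Removing their phases leaves

$$\mathbf x'[i]=\mathbf s^*[i]\,\mathbf x[i]=\sqrt\rho\,\mathbf h_{\rm d}[i]+\mathbf z'[i],$$

where the $\mathbf z'[i]$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of the fading and inputs. Let $\hat{\mathbf h}_{\rm d}[l]$ be the conditional mean of $\mathbf h_{\rm d}[l]$ given $\mathbf x'[0],\dots,\mathbf x'[l-1]$, and let $\sigma^2[l]$ be its mean-square error. By stationarity, $\sigma^2[l]$ decreases to a limit $\sigma_\infty^2$.

The estimation error is circular Gaussian and independent of the estimate. Since $|\mathbf s[l]|=1$, we obtain the *induced channel*

$$\mathbf x[l]=\sqrt\rho\,\hat{\mathbf h}_{\rm d}[l]\,\mathbf s[l]+\bar{\mathbf z}[l],\tag{5}$$

where $\bar{\mathbf z}[l]\sim\mathcal{CN}(0,1+\rho\sigma^2[l])$ is independent of $(\hat{\mathbf h}_{\rm d}[l],\mathbf s[l])$. Its effective SNR and its limiting rate are

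$$\rho[l]=\frac{\rho\,(1-\sigma^2[l])}{1+\rho\,\sigma^2[l]},\qquad R=\lim_{l\to\infty}I\big(\mathbf s[l];\mathbf x[l]\,\big|\,\hat{\mathbf h}_{\rm d}[l]\big).\tag{6}$$

The limit exists because $\rho[l]$ is nondecreasing, and lowering the effective SNR amounts to adding independent noise. This $R$ is the quantity evaluated in both theorems of [1].

Our only information-theoretic estimate is

$$(1-5\rho)\,\rho\,(1-\sigma_\infty^2)\;\le\;R\;\le\;\rho\,(1-\sigma_\infty^2).\tag{7}$$

*Proof of (7):* Let $\mathbf s$ have zero mean and $|\mathbf s|\le1$. Let $\mathbf w$ be independent of $\mathbf s$ with law $Q=\mathcal{CN}(0,1)$. For $a\in\mathbb C$, let $Q_a$ be the law of $a\mathbf s+\mathbf w$. Since $D(\mathcal{CN}(u,1)\|Q)=|u|^2$,

$$I(\mathbf s;a\mathbf s+\mathbf w)=|a|^2\,\mathcal E|\mathbf s|^2-D(Q_a\|Q).$$

The density of $\mathcal{CN}(u,1)$ relative to $Q$ is $L_u(y)=e^{2\operatorname{Re}(u^*y)-|u|^2}$, and $\int L_uL_{u'}\,dQ=e^{2\operatorname{Re}(u^*u')}$. Let $\mathbf s_1,\mathbf s_2$ be independent copies of $\mathbf s$. Then $\boldsymbol\xi=\operatorname{Re}(\mathbf s_1^*\mathbf s_2)$ has zero mean and lies in $[-1,1]$. By Jensen's inequality and the convexity bound $e^{b\xi}\le\cosh b+\xi\sinh b$,

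$$0\le D(Q_a\|Q)\le\log\int\Big(\frac{dQ_a}{dQ}\Big)^2dQ=\log\mathcal E\,e^{2|a|^2\boldsymbol\xi}\le\log\cosh(2|a|^2)\le2|a|^4 .$$

Averaging over an independent $\mathbf a\sim\mathcal{CN}(0,\gamma)$, for which $\mathcal E|\mathbf a|^4=2\gamma^2$, gives

$$\gamma\,\mathcal E|\mathbf s|^2-4\gamma^2\le I(\mathbf s;\mathbf a\mathbf s+\mathbf w\mid\mathbf a)\le\gamma\,\mathcal E|\mathbf s|^2.\tag{8}$$

After scaling, (5) is this channel with $\gamma=\rho[l]$ and $\mathcal E|\mathbf s|^2=1$. Put $g=\rho(1-\sigma^2[l])\le\rho$. By (6), $(1-\rho)g\le\gamma\le g$, so the mutual information lies between $(1-5\rho)g$ and $g$. Now let $l\to\infty$. **Q.E.D.**

The decomposition of mutual information used here is standard (see [5, Appendix II]). The two-copy calculation is the second-moment method of Ingster and Suslina [6], and the convexity bound is Hoeffding's [7].

*Remark:* The inputs in [1] are assumed proper, meaning $\mathcal E\{\mathbf s^2\}=(\mathcal E\mathbf s)^2$. We do not need properness, so binary PSK is covered. Zero mean is implicit in [1] and cannot be dropped, since a constant input is proper and has rate zero. For a general mean $\mu$, subtract $\mathbf a\mu$ from the output and apply (8) to the input $(\mathbf s-\mu)/2$ with gain $2\mathbf a$. The mutual information then lies within $64\gamma^2$ of $(1-|\mu|^2)\gamma$. Hence both theorems below hold for every input distribution on the circle, with the rates multiplied by $1-|\mu|^2$.

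## III. The Discrete-Time Rate at Low SNR

In this section $S_{\rm d}$ is an arbitrary fixed spectral density with $\langle S_{\rm d}\rangle=1$. By (7), it suffices to find $1-\sigma_\infty^2$ to first order in $\rho$.

**Theorem III.1** ([1, Theorem III.1]). *If $S_{\rm d}$ is square-integrable, the rate of the induced channel (5) satisfies*

$$R=\frac12\left[\frac1{2\pi}\int_{-\pi}^{\pi}S_{\rm d}^2(\Omega)\,d\Omega-1\right]\rho^2+o(\rho^2)\qquad\text{as }\rho\to0.\tag{9}$$

*Proof:* Put $\phi_l=\sum_{k=1}^l|r_k|^2$ and $\phi=\sum_{k=1}^\infty|r_k|^2$. Parseval's identity gives $\langle S_{\rm d}^2\rangle=1+2\phi$, so we must show that $R/\rho^2\to\phi$.

Let $K_l$ be the covariance matrix of $(\mathbf h_{\rm d}[l-1],\dots,\mathbf h_{\rm d}[0])^{\mathsf T}$. The correlation of this vector with $\mathbf h_{\rm d}[l]$ is $b_l=(r_1^*,\dots,r_l^*)^{\mathsf T}$. The normal equations give

$$1-\sigma^2[l]=\rho\;b_l^\dagger(\mathsf I+\rho K_l)^{-1}b_l .$$

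The matrix $K_l$ is positive semidefinite with trace $l$, so its eigenvalues lie in $[0,l]$. Thus $(1-\sigma^2[l])/\rho$ lies between $\phi_l/(1+l\rho)$ and $\phi_l$. Since $\sigma^2[l]$ decreases to $\sigma_\infty^2$, it follows from (7) that, for every $l\ge1$ and $0<\rho\le1/5$,

$$\frac{1-5\rho}{1+l\rho}\,\phi_l\;\le\;\frac R{\rho^2}\;\le\;\phi.\tag{10}$$

Let $\rho\to0$ and then $l\to\infty$. **Q.E.D.**

The same proof shows that $R/\rho^2\to\infty$ when $S_{\rm d}$ is not square-integrable.

### A. Comparison with Earlier Proofs

The proof in [1] applies l'Hospital's rule to the Kolmogorov–Szegő formula and substitutes the result into the expansion of [3]. Lapidoth and Wang [8, Lemma 1] and Sethuraman, Wang, Hajek, and Lapidoth [9] use Taylor expansion and monotone convergence instead, but they also start from the prediction formula. The form $\sum_{k\ge1}|r_k|^2$ of the coefficient appears in [8], as does the observation that binary inputs suffice.

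The capacity lower bounds in [8] and [10] work with finite blocks, as we do. They rest on a second-order expansion of the mutual information of a vector channel. In (10), that expansion and the prediction formula are replaced by (7) and a bound on the eigenvalues of $K_l$.

### B. Case Study: Gauss–Markov Fading

For innovation rate $0<\epsilon<1$ we have $|r_k|^2=(1-\epsilon)^k$. Hence $\phi=1/\epsilon-1$ and $\phi_l=\phi\,[1-(1-\epsilon)^l]$. Taking $l=\lceil(\rho\epsilon)^{-1/2}\rceil$ in (10) gives, for $\rho\le1/5$,

$$\frac{(1-5\rho)\big(1-e^{-\sqrt{\epsilon/\rho}}\big)}{1+\rho+\sqrt{\rho/\epsilon}}\le\frac{R}{(1/\epsilon-1)\rho^2}\le1 .$$

The ratio therefore tends to one as $\rho/\epsilon\to0$, uniformly in $\epsilon$. This is the quadratic regime identified in [1].

## IV. The Continuous-Time Rate as the Input Bandwidth Grows

We now fix $S_{\rm c}$ and $P$, and let $T\to0$. The SNR $\rho$ still vanishes, but $S_{\rm d}$ changes with $T$, so (9) does not apply.

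**Theorem IV.1** ([1, Theorem IV.1]). *For the channel (1) with any $P>0$, the rate of the induced channel (5) satisfies*

$$\lim_{T\to0}\frac RT=P-J,\qquad J=\frac1{2\pi}\int_{-\infty}^{\infty}\log\big(1+PS_{\rm c}(\omega)\big)\,d\omega.\tag{11}$$

*Proof:* Note that $J\le P$, because $\log(1+x)\le x$. The first two steps hold $T$ fixed and establish

$$\log(1+\rho\sigma_\infty^2)=\langle\log(1+\rho S_{\rm d})\rangle.\tag{12}$$

*Step 1: The optimal prediction error is white.* Let $\mathcal P$ be the set of finite sums $p=1+\sum_{k\ge1}c_ke^{-jk\Omega}$. For $\alpha>0$ define

$$\|p\|_\alpha^2=\big\langle|p|^2(1+\alpha S_{\rm d})\big\rangle,\qquad v(\alpha)=\inf_{p\in\mathcal P}\|p\|_\alpha^2 .$$

We have $1\le v(\alpha)\le1+\alpha$, since $\langle|p|^2\rangle\ge1$ and $p=1$ is allowed. The sequence $\mathbf x'$ has spectral density $1+\rho S_{\rm d}$, so $v(\rho)$ is its limiting one-step prediction error. The noise $\mathbf z'[l]$ is independent of the fading and of the past, so $v(\rho)=1+\rho\sigma_\infty^2$.

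The norms $\|\cdot\|_\alpha$, $\alpha>0$, are equivalent. Thus $\mathcal P$ has the same closure $\overline{\mathcal P}$ in all the corresponding weighted $L^2$ spaces. By the projection theorem, $v(\alpha)$ is attained at some $p_\alpha\in\overline{\mathcal P}$.

For $k\ge1$ and $c\in\mathbb C$, multiplication by the bounded function $1+ce^{-jk\Omega}$ maps $\mathcal P$, and hence $\overline{\mathcal P}$, into itself. So $\|(1+ce^{-jk\Omega})p_\alpha\|_\alpha$ is smallest at $c=0$, which means

$$\big\langle e^{-jk\Omega}\,|p_\alpha|^2(1+\alpha S_{\rm d})\big\rangle=0,\qquad k\ge1 .$$

A real integrable function with this property has no Fourier coefficients other than its mean. Therefore

$$|p_\alpha|^2(1+\alpha S_{\rm d})=v(\alpha)\quad\text{almost everywhere}.\tag{13}$$

*Step 2: Use this predictor at another SNR.* Put $M(\alpha)=\langle S_{\rm d}/(1+\alpha S_{\rm d})\rangle$, which is continuous by dominated convergence. For $\beta>0$, (13) gives

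$$v(\beta)\le\|p_\alpha\|_\beta^2=v(\alpha)\left\langle\frac{1+\beta S_{\rm d}}{1+\alpha S_{\rm d}}\right\rangle=v(\alpha)\big[1+(\beta-\alpha)M(\alpha)\big].\tag{14}$$

Take logarithms, use $\log(1+x)\le x$, and repeat with $\alpha$ and $\beta$ exchanged:

$$(\beta-\alpha)M(\beta)\le\log v(\beta)-\log v(\alpha)\le(\beta-\alpha)M(\alpha).$$

Hence $(\log v)'=M$. Since $v(0+)=1$, integrating from $0$ to $\rho$ and exchanging the two nonnegative integrals gives (12).

*Step 3: Let $T\to0$.* For nonnegative numbers $a_m$,

$$\log(1+a_0)\le\log\Big(1+\sum_m a_m\Big)\le\sum_m\log(1+a_m).$$

Apply this to the sum (4), average over $\Omega$, and divide by $T$. Using (12) and $f_T\le PS_{\rm c}$, we obtain

$$\frac1{2\pi}\int_{-\pi/T}^{\pi/T}\log(1+f_T)\,d\omega\le\frac{\log(1+\rho\sigma_\infty^2)}T\le\frac1{2\pi}\int_{-\infty}^{\infty}\log(1+f_T)\,d\omega\le J.$$

As $T\to0$, $f_T\to PS_{\rm c}$ pointwise, and $0\le\log(1+f_T)\le f_T\le PS_{\rm c}$. By dominated convergence, the leftmost term tends to $J$. For the same reason, (3) with $k=0$ gives $\rho/T\to P$.

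Finally, $\log(1+\rho\sigma_\infty^2)$ differs from $\rho\sigma_\infty^2$ by at most $\rho^2/2=O(T^2)$. Thus $\rho\sigma_\infty^2/T\to J$, and $\rho(1-\sigma_\infty^2)/T\to P-J$. Since $\rho\to0$, (7) yields (11). **Q.E.D.**

The only property of $S_{\rm c}$ used above is integrability. In particular, the proof covers Clarke's model, whose spectral density is unbounded and not square-integrable.

### A. Comparison with Earlier Proofs

The expression (11) goes back to Viterbi's analysis of frequency-shift keying [11]. For PSK, the proof in [1] quotes the Kolmogorov–Szegő formula (12) from [2], and quotes the limit in Step 3 from Sethuraman and Hajek [4]. That limit is theirs, and we claim no novelty for Step 3. Their later paper [10] outlines another derivation of the rate, based on the relation between mutual information and mean-square error.

Liu, Bustin, Han, and Shamai [12] give an elementary proof that the integral $J$, suitably normalized, is the information rate of a Gaussian process observed in white noise. They use a sampling theorem, circulant approximation, and polynomial approximation. They also assume an integrable autocorrelation function, which excludes Clarke's model.

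Step 1 is the classical whiteness of innovations, in the Hilbert space form of Helson and Lowdenslager [13]. The usual proofs of (12) go on to construct an analytic spectral factor or to study Toeplitz determinants. Step 2 replaces that work by the single inequality (14). The cost of using a predictor designed for the wrong spectrum was studied by Georgiou [14], who takes the prediction formula as known. We have not seen this cost used to prove the formula.

### B. An Interpretation of Step 2

The quantity $M(\alpha)$ is the error of the noncausal Wiener estimate of the fading at SNR $\alpha$. The quantity $\log v(\alpha)$ is the information rate between the fading and the pilot observations. So $(\log v)'=M$ is the stationary Gaussian case of the identity of Guo, Shamai, and Verdú [5], which motivated differentiating in the SNR. The proof above does not use that identity. It uses only the fact that a mismatched predictor cannot beat the optimal one.

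## V. Concluding Remarks

At low SNR, the rate of recursive training with PSK equals the received power of the fading estimate, up to a relative error of at most $5\rho$. Both theorems of [1] are therefore statements about linear prediction. For a fixed discrete-time spectrum, the normal equations suffice. For a shrinking symbol duration, the exact prediction error is needed, and it follows from whiteness and one comparison between two SNRs.

The limits themselves are those of [1]. The contribution here is the shorter derivation, which also gives the nonasymptotic bounds (7) and (10) and applies to every PSK constellation.
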